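# Extremal Fewnomial Systems and Walls of High Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The published upper bounds for the number of positive roots of a polynomial system with $m$ monomials grow like $2^{\Theta(m^2)}$, while the known examples have $2^{O(m)}$ roots. We show that this gap can only be realized in high codimension. Fix the exponents and rescale the monomials arbitrarily. For every $j$, the rescalings giving more than $2^{O(m(j+\log m))}$ positive roots lie, on a logarithmic scale, within bounded distance of finitely many linear subspaces of codimension greater than $j$. When $j$ and the number of variables are fixed, the same holds with a threshold polynomial in $m$. The main tool is a singly exponential bound on the number of slopes that an algebraic set can have at infinity. It also bounds the number of vertices of a Newton polytope by an exponential in circuit size.

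## 1 Introduction

In most applications of polynomial equations only the positive roots have meaning, and the equations have few terms. Khovanskii proved that the number of non-degenerate positive roots is then bounded independently of the degrees. The order of magnitude of the best such bound is the basic open question of real fewnomial theory.

Dickenstein, Rojas, Rusek, and Shih [DRRS07] exposed one reason the question is hard. In the family they studied, the maximal number of roots occurs only on one tiny bounded chamber of a discriminant complement. Here we prove a confinement theorem valid for every support (Theorem 1.3): the more roots a system has, the more independent conditions its coefficients must satisfy.

We do **not** improve the worst-case bound. Our theorems say nothing about coefficients in a bounded central region (see Remark 1.6).

### 1.1 Background on Extremal Estimates

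Consider $n$ equations in $n$ unknowns with $m=n+k+1$ monomials in all. For $n=1$, Descartes' rule gives the sharp bound $m-1$. For general $n$, Khovanskii's bound [Kho91] contains the factor $2^{\binom{m-1}{2}}$. Bihan and Sottile [BS07] reduced it to $\frac{e^2+3}{4}2^{\binom k2}n^k$, and Wang and Wang [WW26] recently lowered the leading constant to $\frac32$ for $n\ge2$. In the other direction, there are systems with $\binom{n+k}{n}$ positive roots [Bih26, WW26].

Two improvements of the upper bound have long been sought: a bound singly exponential in $m$, and, in the spirit of Kushnirenko's conjecture, a bound polynomial in $m$ for fixed $n$. To say where we obtain them, we need coordinates on the space of coefficients.

**Definition 1.1.** Fix $a_0=\mathbf O,a_1,\dots,a_{m-1}\in\mathbb R^n$, not necessarily distinct, such that $A=[a_1,\dots,a_{m-1}]$ has rank $n$. Fix a real $n\times m$ matrix $C$. For $h\in\mathbb R^{m-1}$, with $h_0:=0$, consider the system
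$$\sum_{l=0}^{m-1}C_{il}\,e^{h_l}x^{a_l}=0,\qquad i=1,\dots,n. \tag{1}$$
Let $B$ be a $k\times(m-1)$ matrix whose rows span $\ker A$. Rescaling $x$ shows that the number of non-degenerate roots of (1) in $\mathbb R^n_+$ depends only on the **reduced coefficient vector** $c:=Bh\in\mathbb R^k$. We denote this number by $\nu(c)$. A **wall** is a subspace $B(L)\subseteq\mathbb R^k$, where $L$ is spanned by rational vectors. ◇

**Example 1.2.** After dividing by $y$ and $x$, the Haas system $(x^6+ay^3-y,\ y^6+bx^3-x)$ with $a,b>0$ has the form (1) with $k=2$. Here $c$ is an invertible linear function of $(\log a,\log b)$. The set where $\nu=5$ is bounded, and has area less than $10^{-6}$ in the $(a,b)$-plane [DRRS07]. ◇

When $c$ goes to infinity in a generic direction, Viro's method computes $\nu(c)$ combinatorially [Stu94], and sharp bounds for tropical systems are available [Bih16]. Averages over Gaussian coefficients are also singly exponential [BET19]. These are the closest earlier results.

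Along a wall, however, the limiting systems can have multiple roots or whole curves of roots, and patchworking no longer determines the count. Such degenerations do create extra roots: El Hilany [ElH18] used them to obtain $7$ roots for $n=k=2$. We know of no earlier general estimate along walls, other than the worst-case bounds above.

### 1.2 Main Results

#### 1.2.1 Root Counts Away from Walls

**Theorem 1.3.** *Following Definition 1.1, let $0\le j<k$, put $\Delta_j:=2^{\binom j2}(n+1)^j$, and let*
$$M_j:=\min\left\{\left(2^{j+4}(n+1)\right)^{9m},\ m^{5(n+j)\Delta_j}\right\}.$$
*Then $\{c\in\mathbb R^k\mid\nu(c)>M_j\}$ lies within bounded distance of a finite union of walls, each of codimension greater than $j$.*

The walls and the distance depend on $A$ and $C$, but $M_j$ does not, and neither matrix is assumed generic. In particular:

- The bound $2^{O(m\log m)}$ holds away from walls of codimension greater than $\log m$.
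- For fixed $0<\delta<1$, the bound $2^{O(m^{1+\delta})}$ holds away from walls of codimension greater than $m^\delta$.
- For fixed $n$, a bound polynomial in $m$ holds away from walls of codimension greater than any prescribed constant.

**Corollary 1.4.** *If $c$ is uniformly distributed in $[-T,T]^k$, then $\mathrm{Prob}[\nu(c)>M_j]=O(T^{-j-1})$ as $T\to\infty$. Also, outside finitely many walls of codimension greater than $j$, every direction $\omega$ satisfies $\nu(c_0+T\omega)\le M_j$ for each $c_0$ and all large $T$.*

So a Viro deformation can only produce $2^{\Omega(m^2)}$ roots if its weights satisfy $\Omega(m)$ independent linear relations.

Theorem 1.3 is the linear case of a statement about polynomials of any degree in exponentials, which is the generality of Khovanskii's theorem. Write $\operatorname{Log}y:=(\log|y_1|,\dots,\log|y_N|)$.

**Theorem 1.5.** *Let $P=(P_1,\dots,P_r)$ be real polynomials of degree at most $d$ in $N=r+k$ variables, with $r,d\ge1$. Let $B$ be a real $k\times N$ matrix of rank $k$, and let $\nu(c)$ count the non-degenerate solutions in $\mathbb R^N_+$ of*
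$$P(y)=0,\qquad B\operatorname{Log}y=c. \tag{2}$$
*For $0\le j<k$, put $\Delta_j:=d^r2^{\binom j2}(rd+1)^j$ and*
$$M_j:=\min\left\{\left(2^{j+4}(rd+1)\right)^{9N},\ (N+1)^{5(r+j)\Delta_j}\right\}.$$
*Then $\{c\mid\nu(c)>M_j\}$ lies within bounded distance of a finite union of walls $B(L)$ of codimension greater than $j$. For $j=0$, one may replace $M_0$ by $(16d)^{8N}$.*

For $d\ge2$ even the case $j=0$ appears to be new, since $P$ may be too degenerate for patchworking to apply.

**Remark 1.6.** Every wall contains the origin, so these theorems leave a bounded region uncontrolled. That region contains, for instance, the five-root chamber of Example 1.2. Our proof gives no estimate of its size. ◇

#### 1.2.2 New Counts for Slopes and Vertices

The proof trades $j$ logarithmic equations for algebraic ones. The resulting Jacobians have highly non-generic coefficients, so their behavior at infinity cannot be read off from their supports. We show instead that a smooth complete intersection of degree $D$ equations in $N$ variables has at most $(16D)^{4N}$ slopes at infinity, whatever cancellations occur (Proposition 3.1). This has a consequence of separate interest.

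**Theorem 1.7.** *Suppose a nonzero $f\in\mathbb R[x_1,\dots,x_n]$ is computed by a division-free straight-line program with $\ell$ multiplications, linear operations being free. Then its Newton polytope has at most $2^{20(n+\ell+1)}$ vertices.*

The degree alone gives only $2^{O(n\ell)}$. The product $\prod_i(1+x_i)$ shows that exponential growth is necessary. See [HY21] for related questions on Newton polytopes of circuits.

We prove Theorem 1.7 in Section 3, Theorem 1.5 in Section 4, and Theorem 1.3 in Section 5. The Rolle steps follow [Kho91, BS07]. The use of valuations to describe logarithmic limits goes back to [Ber71, BG84]. Lemma 2.5 is a logarithmic variant of the Sard theorems for near-critical and asymptotic critical values in [Yom83, KOS00].

## 2 Background on Logarithmic Limits

Fix a non-principal ultrafilter on $\mathbb N$, and let $R$ be the corresponding ultrapower of $\mathbb R$. This is a real closed field. First-order statements about $\mathbb R$, including those involving $\log$ and $\exp$, transfer to $R$.

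An element of $R$ is **finite** if its absolute value is less than some real number. It is **infinitesimal** if its absolute value is less than every positive real number. A finite element differs infinitesimally from a unique real number, its **standard part**.

Let $\mathcal O$ be the set of finite elements, let $\Gamma$ be the ordered real vector space $R/\mathcal O$, and put
$$v(a):=\log|a|+\mathcal O\in\Gamma\qquad(a\neq0).$$
Then $v(ab)=v(a)+v(b)$. If one term of a finite sum has strictly larger value than the others, the sum has the value and the sign of that term. In particular, a vanishing sum of nonzero terms contains two terms of equal value.

For a real closed subfield $K\subseteq R$, **$K$-semialgebraic** means defined by finitely many ordinary polynomials over $K$. We use quantifier elimination, definable choice, monotonicity, and generic smoothness as in [BCR98], together with two classical estimates.

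**Theorem 2.1.**

1. [Mil64, BCR98] *An algebraic subset of $R^p$ defined by polynomials of degree at most $\delta$ has at most $\delta(2\delta-1)^{p-1}\le(2\delta)^p$ semialgebraically connected components.*
2. [Hei83] *Over an algebraically closed field, the degrees of the irreducible components of the zero set of $Q_1,\dots,Q_s$ sum to at most $\prod_i D_i$, whenever $D_i\ge\max(1,\deg Q_i)$.* ■

### 2.1 Slopes

The following notation is in force through Proposition 4.1.

- $K$ is a real closed field with $\mathbb R\subseteq K\subseteq R$.
- $Q=(Q_1,\dots,Q_s)$ are polynomials over $K$ in $N>s\ge1$ variables, of degrees at most $D_1,\dots,D_s\ge1$. We put $D:=\max D_i$, $\Delta:=\prod D_i$, and $e:=N-s$.
- $\theta_i:=y_i\,\partial/\partial y_i$, and $\Theta(y)$ is the $s\times N$ matrix $(\theta_iQ_l)_{l,i}$.
- $V$ is the zero set of $Q$ in a union of open orthants of $R^N$, and $\Theta$ is assumed to have rank $s$ on $V$.

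Thus $T_y:=\ker\Theta(y)$ is the tangent space of $V$ in logarithmic coordinates. We write $\|dg(y)\|$ for the Euclidean norm of the differential of $g$ on $T_y$.

**Definition 2.2.** For $y\in V$, let $\Lambda(y):=\{\alpha\in\mathbb Z^N\mid v(y^\alpha)\in v(K^*)\}$. The **slope** of $y$ is the rational subspace $L(y):=\Lambda(y)^\perp\subseteq\mathbb R^N$. We say $y$ has **full rank** if $\dim L(y)=e$. ◇

Since $v(K^*)$ is divisible, $\Lambda(y)=L(y)^\perp\cap\mathbb Z^N$.

**Example 2.3.** Take $K=\mathbb R$, the line $y_1+y_2=1$, and a positive infinitesimal $\varepsilon$. The points $(\varepsilon,1-\varepsilon)$, $(1-\varepsilon,\varepsilon)$, and $(\varepsilon^{-1},1-\varepsilon^{-1})$ have full rank. Their slopes are the directions of the three tentacles of the amoeba. The point $(\frac12,\frac12)$ has slope $\{\mathbf O\}$. ◇

Given $y\in V$, choose $I\subseteq\{1,\dots,N\}$ so that $(v(y_i))_{i\in I}$ is a $\mathbb Q$-basis for the span of $v(y_1),\dots,v(y_N)$ modulo $v(K^*)$. Then $\#I=\dim L(y)$.

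Distinct terms of a nonzero polynomial over $K$ have distinct values at $z:=y_I$. So the coordinates of $z$ are algebraically independent over $K$. Since $\dim V=e$, we always have
$$\dim L(y)\le e. \tag{3}$$

**Lemma 2.4.** *Suppose $y$ has full rank, and let*
$$\mathcal B:=\{z'\in R^I\mid z_i'/z_i>0\text{ and }v(z_i')=v(z_i)\text{ for all }i\in I\}.$$

1. *A $K$-semialgebraic set that meets $\mathcal B$ contains $\mathcal B$.*
2. *There is a $K$-semialgebraic map $\phi$, of class $C^1$ on $\mathcal B$, with $\phi(\mathcal B)\subseteq V$, $\phi(z')_I=z'$, and $\phi(z)=y$. At each $z'\in\mathcal B$, the vectors $\theta_i\operatorname{Log}\phi$ $(i\in I)$ form a basis of $T_{\phi(z')}$. They are infinitely close to the basis of $L(y)$ dual to the coordinates in $I$.*
3. *If $g$ is a $K$-semialgebraic $C^1$ function on $V$ and $g(y)$ is finite, then $\|dg(y)\|$ is infinitesimal.*

**Proof:** A nonzero polynomial over $K$ has the same dominant term, and hence the same nonzero sign, at every point of $\mathcal B$. This proves (1). It also shows that a $K$-semialgebraic function defined at $z$ is defined and $C^1$ on all of the open set $\mathcal B$.

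Next, let $h$ be such a function, with $h(z)$ finite and standard part $a$. We claim that
$$\theta_ih\text{ is infinitesimal on }\mathcal B. \tag{4}$$
For real $\delta>0$, part (1) gives $|h-a|<\delta$ on $\mathcal B$. Apply the mean value theorem between $z$ and the point obtained by doubling $z_i$. This gives $|\theta_ih|<4\delta$ at some point of $\mathcal B$, hence on all of $\mathcal B$ by (1). So (4) holds.

Since $\#I=e$, the coordinates of $y$ are algebraic over $K(z)$. Hence $y=\phi(z)$ for a $K$-semialgebraic $\phi$. By (1), $\phi(z')\in V$ and $\phi(z')_I=z'$ on $\mathcal B$. The vectors $t_i:=\theta_i\operatorname{Log}\phi$ are tangent to $V$, and their $I$-coordinates form the identity matrix. So they are a basis of the tangent space.

For $\alpha\in\Lambda(y)$, choose $a\in K^*$ with $v(a)=v(y^\alpha)$. The function $h=\phi^\alpha/a$ is finite and not infinitesimal on $\mathcal B$. By (4), $\alpha\cdot t_i=\theta_ih/h$ is infinitesimal.

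For each $l\notin I$, the lattice $\Lambda(y)$ contains a vector supported on $I\cup\{l\}$ with nonzero $l$-th entry. Therefore each $t_i$ is finite, and its standard part lies in $L(y)$. This proves (2).

Finally, (4) shows that $dg(t_i)=\theta_i(g\circ\phi)$ is infinitesimal. The $t_i$ are infinitely close to a linearly independent real family, so (3) of the lemma follows. ■

### 2.2 Near-Critical Values

Logarithmic distances in $V$ can be infinite. Nevertheless, a semialgebraic function with infinitesimal logarithmic gradient cannot drift.

**Lemma 2.5.** *Let $G$ be a nowhere vanishing $R$-semialgebraic $C^1$ function on $V$, and let $\eta>0$ be infinitesimal. Suppose $\|d\log|G|\|\le\eta$ on a semialgebraically connected $R$-semialgebraic set $Z\subseteq V$. Then any two values of $\log|G|$ on $Z$ differ infinitesimally.*

**Proof:** Suppose not. After multiplying $G$ by a constant, $G(Z)\supseteq[1,\beta]$ for some real $\beta>1$. Choose a semialgebraic $p:[1,\beta]\to Z$ with $G(p(\tau))=\tau$. Pass to a subinterval with distinct real endpoints on which $p$ is $C^1$ and each coordinate $p_i$ is monotone.

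Each $p_i$ satisfies an equation $\sum_aH_a(\tau)p_i(\tau)^a=0$, with $H_a\in R[\tau]$ not all zero. For a nonzero $H\in R[\tau]$, the value $v(H(\tau))$ equals the largest value of a coefficient of $H$, for all but finitely many real $\tau$. Two terms of the equation must have equal value. So $v(p_i(\tau))$ takes only finitely many values as $\tau$ runs over the real points of the subinterval.

Hence there are real $\tau<\tau'$ with $v(p(\tau))=v(p(\tau'))$. On $[\tau,\tau']$, differentiating $G(p(u))=u$ gives $1/u\le\eta\sum_i|p_i'(u)/p_i(u)|$. By monotonicity,
$$\log\frac{\tau'}{\tau}\le\eta\sum_i\left|\log\frac{p_i(\tau')}{p_i(\tau)}\right|.$$
The right side is infinitesimal and the left side is a positive real number, a contradiction. ■

## 3 The Proof of Theorem 1.7

The idea is to encode each slope as a near-critical value of a single function.

**Proposition 3.1.** *The points of full rank in $V$ have at most $(16D)^{4N}$ distinct slopes.*

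**Proof:** Take finitely many points of full rank with distinct slopes $L_1,\dots,L_q$. Choose $w\in\mathbb R^N$ whose orthogonal projections to the $L_i$ have pairwise distinct lengths. This is possible because the corresponding quadratic forms are distinct.

Let $g(y)$ be the squared length of the projection of $w$ to $T_y$. This is a bounded, smooth, $K$-semialgebraic function on $V$. By Lemma 2.4, its values at our $q$ points have distinct standard parts, and $\|dg\|\le\eta$ at all of them for some infinitesimal $\eta>0$.

Apply Lemma 2.5 to $G=1+g$. It shows that the $q$ points lie in distinct components of $Z:=\{y\in V\mid\|dg(y)\|\le\eta\}$.

It remains to count those components. Put $H(y,\lambda):=|w-\Theta(y)^T\lambda|^2$. Then $g(y)=\min_\lambda H(y,\lambda)$, and the unique minimizer is characterized by $\Theta(w-\Theta^T\lambda)=0$. Since $\partial H/\partial\lambda=0$ there,
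$$\|dg(y)\|=\min_\mu|\theta H-\Theta^T\mu|,\qquad \theta H:=(\theta_1H,\dots,\theta_NH).$$
So $Z$ is the projection of a union of components of the algebraic set
$$y_i\bar y_i=1\ \ (1\le i\le N),\qquad Q=0,\qquad\Theta(w-\Theta^T\lambda)=0,\qquad|\theta H-\Theta^T\mu|^2+\zeta^2=\eta^2.$$
There are $2N+2s+1\le4N$ variables, and the degrees are at most $4D+4\le8D$. Theorem 2.1 gives $q\le(16D)^{4N}$. ■

**Proof of Theorem 1.7:** Delete any multiplication whose result is identically zero. Introduce one variable for each input, one for each remaining multiplication, and one for the output. This gives $N\le n+\ell+1$ variables.

The program becomes $N-n$ equations of degree at most $2$, each expressing a new variable in terms of earlier ones. Let $V$ be their zero set in $(R^*)^N$, with $K=\mathbb R$. The columns of $\Theta$ for the new variables form a triangular matrix with nonzero diagonal, so our rank assumption holds.

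Let $a$ be a vertex of the Newton polytope. Choose $\omega\in\mathbb R^n$ with $\mathbb Q$-independent coordinates such that $a$ is the unique vertex maximizing $\omega\cdot a$. Run the program on $x=(T^{\omega_1},\dots,T^{\omega_n})$, with $T>0$ infinite. This gives a point $y\in V$ of full rank with $v(f(x))=v(x^a)$. Thus $(-a,0,\dots,0,1)\in\Lambda(y)$.

Two different vertices $a,a'$ cannot give the same slope. Otherwise $(a-a',0,\dots,0)\in\Lambda(y)$, contradicting the independence of the $\omega_i$. Proposition 3.1 now bounds the number of vertices by $32^{4N}$. ■

## 4 The Proof of Theorem 1.5

We need two more ingredients. The first counts the solutions that are transversal at infinity.

**Proposition 4.1.** *Suppose $V\subseteq R^N_+$. Let $B'$ be a real $e\times N$ matrix, and let $c'\in R^e$. Then the number of $y\in V$ satisfying*
$$B'\operatorname{Log}y=c'\qquad\text{and}\qquad B'(L(y))=\mathbb R^e$$
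*is at most $\min\{(16D)^{8N},\ (N+1)^{4s\Delta}\}$.*

**Proof:** Call these points solutions. By (3), each solution has full rank, and $B'$ is invertible on its slope. Equivalently,
$$L(y)^\perp\text{ and the rows of }B'\text{ together span }\mathbb R^N. \tag{5}$$
We bound the number of solutions with a given vector $v(y)$, and then bound the number of such vectors in two ways.

**Step 1: At most $\Delta$ solutions share a vector $v(y)$.** Such solutions share $L$, $I$, and the set $\mathcal B$ of Lemma 2.4. Each lies on a branch $\phi$ as in that lemma.

Fix $z\in\mathcal B$. The tangent space at $\phi(z)$ projects isomorphically to the coordinates in $I$. So $\phi(z)$ is a non-degenerate root of the $s$ equations $Q=0$ in the $s$ remaining unknowns. By Theorem 2.1 there are at most $\Delta$ possible points $\phi(z)$. By Lemma 2.4(1), two branches that agree at $z$ agree on $\mathcal B$.

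On a single branch, consider the map $u\mapsto B'\operatorname{Log}\phi\big((z_ie^{u_i})_{i\in I}\big)$ for finite $u$. By Lemma 2.4(2), its Jacobian matrix is everywhere infinitely close to one invertible real matrix. The mean value theorem, applied to each coordinate, shows that the map is injective. So each branch carries at most one solution.

**Step 2: At most $(8D)^{3N}$ vectors $v(y)$ occur with a given slope $L$.** Take finitely many solutions of slope $L$ with distinct vectors $v(y)$. The difference of any two of these vectors is killed by $B'$. By (5), it is not killed by all of $L^\perp$. So we can choose $\alpha\in L^\perp\cap\mathbb Z^N$ for which the values $v(y^\alpha)$ are pairwise distinct.

By Lemma 2.4(2), $\|d\log y^\alpha\|\le\eta$ at all these solutions, for some infinitesimal $\eta>0$. By Lemma 2.5, they lie in distinct components of $\{y\in V\mid\|d\log y^\alpha\|\le\eta\}$. This set is the projection of a union of components of
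$$y_i\bar y_i=1\ \ (1\le i\le N),\qquad Q=0,\qquad|\alpha-\Theta^T\lambda|^2+\zeta^2=\eta^2.$$
Here there are at most $3N$ variables, and the degrees are at most $4D$, regardless of the size of $\alpha$. Theorem 2.1 gives the claim.

Combining Steps 1 and 2 with Proposition 3.1, there are at most
$$(16D)^{4N}(8D)^{3N}\Delta\le(16D)^{8N}$$
solutions.

**Step 3: At most $N^s(N+1)^{2s\Delta}$ vectors $v(y)$ occur in all.** There are at most $N^s$ choices for $I$. Fix one.

Every point of $V$ lies on an $e$-dimensional component of the zero set of $Q$ over $K(\sqrt{-1})$. These components have total degree at most $\Delta$. Project them to the coordinates in $I\cup\{l\}$, for $l\notin I$. The image lies in a hypersurface of degree at most $\Delta$. Taking a real or imaginary part of its equation, we get a nonzero polynomial $G_l(y_I,y_l)$ over $K$, of degree at most $\Delta$, that vanishes on $V$.

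At a solution, two terms of $G_l$ have equal value. There are at most $(N+1)^{2\Delta}$ choices for this pair. The pair prescribes $v(y^{\alpha_l})\in v(K^*)$, where $\alpha_l$ is the difference of its exponent vectors. The $l$-th entry of $\alpha_l$ is nonzero, by the choice of $I$.

The $s$ vectors $\alpha_l$ are therefore independent, and they span $L(y)^\perp$. By (5), these prescriptions and the equation $B'\operatorname{Log}y=c'$ determine $v(y)$.

Combining Steps 1 and 3, there are at most $\Delta N^s(N+1)^{2s\Delta}\le(N+1)^{4s\Delta}$ solutions. ■

The second ingredient is the Khovanskii–Rolle reduction, stopped after $j$ steps. We arrange it so that only the constant terms of the new equations depend on $c$. Let $B_i$ denote the matrix of the first $i$ rows of $B$.

**Lemma 4.2.** *In the setting of Theorem 1.5, there is a list of $2^j$ polynomial maps $F:\mathbb R^N\to\mathbb R^{r+j}$, depending only on $P$ and $B$, with the following properties. The first $r$ components of each $F$ are $P$, and $\deg F_{r+i}\le2^{i-1}(rd+1)$.*

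*Moreover, suppose $\nu(c)\ge M$ with $M$ finite, and let $T>1$. Then there are an $F$ in the list, a vector $c'$ arbitrarily close to $(c_1,\dots,c_{k-j})$, and a regular value $\varepsilon$ of $F|_{\mathbb R^N_+}$ with*
$$0<\varepsilon_1<1/T,\qquad0<\varepsilon_{i+1}<\varepsilon_i^T,$$
*such that the system $F(y)=\varepsilon$, $B_{k-j}\operatorname{Log}y=c'$ has at least $M/2^j$ non-degenerate solutions in $\mathbb R^N_+$.*

**Proof:** For $j=0$, take $F=P$. The admissible $\varepsilon$ form an open set with the origin in its closure. So Sard's theorem and the implicit function theorem suffice.

Suppose the statement holds for $j$, and $e:=k-j\ge2$. Let $W:=F^{-1}(\varepsilon)\cap\mathbb R^N_+$, and mark $\lceil M/2^j\rceil$ non-degenerate solutions. Move $c'$ slightly, keeping these solutions, so that its first $e-1$ coordinates $c''$ form a regular value of $B_{e-1}\operatorname{Log}$ on $W$. Then
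$$\mathcal C:=\{y\in W\mid B_{e-1}\operatorname{Log}y=c''\}$$
is a closed smooth curve in $\mathbb R^N_+$.

For a row vector $w$, let $J_w$ be the determinant of the matrix obtained by stacking $(\theta_iF_l)_{l,i}$, $B_{e-1}$, and $w$. On $\mathcal C$ we have $J_w=w\cdot\xi$, where $\xi$ is a nowhere vanishing tangent field in logarithmic coordinates. We use two choices of $w$.

- Let $b$ be the $e$-th row of $B$. Then $J_b$ is the derivative of $b\cdot\operatorname{Log}y$ along $\xi$.
- Let $w:=(N+1)y-(1+\sum_iy_i)(1,\dots,1)$. Then $J_w$ is a positive multiple of the derivative of $\rho:=(1+\sum_iy_i)^{N+1}/\prod_iy_i$ along $\xi$. The function $\rho$ tends to $+\infty$ as $y$ leaves every compact subset of $\mathbb R^N_+$.

Both polynomials are independent of $c$ and $\varepsilon$. Their degrees are at most $1+\sum_l\deg F_l\le2^j(rd+1)$.

Consider a component of $\mathcal C$ with $\mu\ge1$ marked points. Between consecutive marked points, $b\cdot\operatorname{Log}y$ is non-constant and has equal end values, so $J_b$ takes both signs. This gives $\mu$ disjoint open arcs if the component is a circle, and $\mu-1$ otherwise. In the latter case, $\rho\to\infty$ at both ends, so $J_w$ takes both signs on the component.

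Hence some $J\in\{J_b,J_w\}$ takes both signs on each of at least $M/2^{j+1}$ disjoint open arcs. For all small $\varepsilon_{r+j+1}>0$, each arc contains a point where $J=\varepsilon_{r+j+1}$. Choose this number below $\varepsilon_{r+j}^T$, and a regular value of both $J|_W$ and $J|_{\mathcal C}$. Then $(F,J)$ and $c''$ have the required properties. ■

**Proof of Theorem 1.5:** Put $e:=k-j$. There are countably many walls of codimension greater than $j$; arrange them in a sequence.

Suppose the theorem fails. Then for every $q\in\mathbb N$ there is a vector $c^{(q)}$ with $\nu(c^{(q)})>M_j$, at distance at least $q$ from the first $q$ walls. This sequence defines a point $c\in R^k$. Let $\bar c\in\Gamma^k$ be its class.

**Step 1: Choosing a projection.** Let $\gamma_1,\dots,\gamma_t$ be an $\mathbb R$-basis for the span of the coordinates of $\bar c$. Write $\bar c=\sum_a\gamma_au_a$ with $u_a\in\mathbb R^k$, and let $U$ be the span of the $u_a$. No wall of codimension greater than $j$ contains $U$, since $c$ is infinitely far from every such wall.

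We claim there is a surjection $\pi:\mathbb R^k\to\mathbb R^e$ such that, for every rational subspace $L\subseteq\mathbb R^N$,
$$\pi(U)\subseteq\pi B(L)\quad\Longrightarrow\quad\pi B(L)=\mathbb R^e. \tag{6}$$
If $\dim B(L)\ge e$, a generic $\pi$ maps $B(L)$ onto $\mathbb R^e$. If $\dim B(L)<e$, pick $u\in U\setminus B(L)$. A generic $\pi$ is injective on $B(L)+\mathbb Ru$, so the premise of (6) fails. There are only countably many $L$, which proves the claim.

After a linear change of coordinates in $\mathbb R^k$, we may assume that $\pi B=B_e$.

**Step 2: Removing $j$ logarithms.** Apply Lemma 4.2 to each $c^{(q)}$, with $T=\exp\big(q(1+|c^{(q)}|)\big)$, and with the new right-hand side within distance $1$ of $\pi c^{(q)}$. One map $F$ from the finite list occurs for a set of indices belonging to the ultrafilter.

Put $s:=r+j$. We obtain $\varepsilon\in R_+^s$ and $c'\in R^e$ with the following properties:

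- $c'-\pi c$ is finite.
- The set $V:=\{y\in R^N_+\mid F(y)=\varepsilon\}$ satisfies the rank assumption of Section 2.1.
- More than $M_j/2^j$ points of $V$ satisfy $B_e\operatorname{Log}y=c'$.

Each of $1+|c|,\ |\log\varepsilon_1|,\ \dots,\ |\log\varepsilon_s|$ is infinitely larger than its predecessor. So $\gamma_1,\dots,\gamma_t,v(\varepsilon_1),\dots,v(\varepsilon_s)$ are linearly independent over $\mathbb R$.

Let $K$ be the real closure of $\mathbb R(\varepsilon)$ in $R$. Distinct monomials in $\varepsilon$ have distinct values. Comparing terms in an algebraic equation then shows that $v(K^*)=\sum_i\mathbb Q\,v(\varepsilon_i)$.

**Step 3: Every solution is transversal at infinity.** Let $y\in V$ satisfy $B_e\operatorname{Log}y=c'$. Then $B_e\,v(y)=\pi\bar c$.

For each $a$, choose an $\mathbb R$-linear form $p_a:\Gamma\to\mathbb R$ with $p_a(\gamma_a)=1$ that vanishes on the other $\gamma$'s and on $v(K^*)$. Apply it to each coordinate of $v(y)$ to get a vector $w_a\in\mathbb R^N$.

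For $\alpha\in\Lambda(y)$ we have $\alpha\cdot w_a=p_a(v(y^\alpha))=0$, so $w_a\in L(y)$. Also $B_ew_a=\pi u_a$. Thus $\pi(U)\subseteq B_e(L(y))$, and (6) gives $B_e(L(y))=\mathbb R^e$.

**Step 4: Counting.** Proposition 4.1 now applies to all our solutions, with $Q=F-\varepsilon$. By Lemma 4.2, we may take $D\le2^j(rd+1)$ and $\Delta=\Delta_j$. Hence
$$M_j<2^j\min\left\{\left(2^{j+4}(rd+1)\right)^{8N},\ (N+1)^{4(r+j)\Delta_j}\right\}\le M_j,$$
a contradiction. For $j=0$ we may take $D=d$, and the same argument gives the threshold $(16d)^{8N}$. ■

## 5 The Proof of Theorem 1.3

Put $N:=m-1$ and $y_l:=e^{h_l}x^{a_l}$ for $1\le l\le N$. Then $\operatorname{Log}y=h+A^T\operatorname{Log}x$. So $x\mapsto y$ is a diffeomorphism from $\mathbb R^n_+$ onto
$$\{y\in\mathbb R^N_+\mid B\operatorname{Log}y=Bh\}.$$
It identifies the non-degenerate roots of (1) with those of (2), where $P_i=C_{i0}+\sum_{l\ge1}C_{il}y_l$ and $c=Bh$. Theorem 1.5, with $r=n$ and $d=1$, now gives Theorem 1.3. ■

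**Proof of Corollary 1.4:** A bounded neighborhood of a subspace of codimension at least $j+1$ meets $[-T,T]^k$ in volume $O(T^{k-j-1})$. A ray whose direction lies outside a subspace eventually leaves every bounded neighborhood of that subspace. Both assertions thus follow from Theorem 1.3. ■
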